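\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\interior}{\operatorname{int}}
\newenvironment{result}[1]{\par\medskip\noindent{\sc #1.}\ \itshape}{\par\medskip}
\newenvironment{proof}{\noindent{\sc Proof.}\ }{\hfill$\square$\par\medskip}

\title{The Robustness of Self-Intersections\\ of Surfaces in Three-Space Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The robustness of the self-intersections of a surface in $\R^3$ is the size of the perturbation needed to remove them. We prove that it cannot be computed. Given a piecewise linear mapping from a disk to $\R^3$, no algorithm can tell whether its distance from the embeddings is less than $5$ or greater than $6$. The same holds for the sphere and for every other fixed polyhedron of dimension two or three in $\R^3$. Consequently, no computable invariant detects all robust self-intersections, and no computable function bounds the number of triangles needed to repair a mesh within a given tolerance.
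\end{abstract}

{\small\noindent{\bf Keywords.} Self-intersections, embeddings, robustness, well groups, tangles, word problem, equations over groups, undecidability.}

\section{Introduction}\label{sec1}

This paper shows that no algorithm can measure how far a triangulated surface in three-space must be moved to free it of self-intersections. The proof encodes the word problem for groups in the three coordinates of a perturbation.

\paragraph{Motivation.}
Edelsbrunner, Morozov, and Patel \cite{EMP11} introduced well groups to measure an intersection by the size of the perturbations its homology survives. They asked whether such measurements can serve to find and remove accidental self-intersections of surfaces in $\R^3$, and whether an algorithm can cope with the infinitely many perturbations involved. Both questions lead to one number: the distance, $\varrho(f)$, from a mapping $f$ to the set of embeddings.

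Earlier work gives reasons to expect that $\varrho(f)$ is computable. For roots of equations, Franek and Kr\v{c}\'al showed that robustness is undecidable in general but decidable on complexes of dimension at most three \cite{FK15,FK16}. Embeddability of complexes in $\R^d$ is undecidable for $d\ge5$ \cite{MTW11}, but it is decidable in $\R^3$ \cite{MSTW18}, although NP-hard \cite{MRST20}. The condition $\varrho(f)=0$ can be tested in polynomial time for graphs in surfaces \cite{FuKy18,AFT19}, and it has a homotopy-theoretic characterization in high codimension \cite{ReSk98}. Moreover, the usual source of undecidability in topology seems to be missing, since fundamental groups of compact $3$-manifolds have solvable word problem \cite{AFW15}. To our knowledge, the computability of $\varrho$ in $\R^3$ had not been settled for any surface.

\paragraph{Results.}
We prove the following.
\begin{enumerate}
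\item For every fixed polyhedron $\K\subseteq\R^3$ of dimension at least two, no algorithm distinguishes piecewise linear mappings $f:\K\to\R^3$ with $\varrho(f)<5$ from those with $\varrho(f)>6$.
\item Every algorithmic method of certifying robust self-intersections, whether based on well groups or not, misses some.
\item The size of a repaired mesh has no computable bound.
\item The undecidability persists for generic meshes and for a single B\'ezier patch.
\end{enumerate}
The first statement covers the disk, all closed orientable surfaces, and all polyhedral solids. The dimension bound is sharp, since $\varrho=0$ for graphs.

The group we encode is not presented as the fundamental group of a subset of $\R^3$. Instead, we divide its relations into three families, and the $k$-th coordinate of the perturbation allows one arc of the surface to use the $k$-th family only. The surface can be untangled precisely if the three arcs together can spell a given word. Presenting a group by three systems of curves on a surface is the idea behind trisections \cite{AGK18,MeZu17}. Our Sleeve Lemma is a relative of Kinoshita's theorem on theta-curves with prescribed constituent knots \cite{Kin87}, and our Layering Lemma is a version for tangles of a theorem of Lee and Jin on prescribed subdiagrams \cite{LeJi01}. We prove all three in the forms we need. From group theory, we use theorems of Kharlampovich and of Gerstenhaber and Rothaus.

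\paragraph{Outline.}
Section \ref{sec2} collects definitions and cited results. Section \ref{sec3} turns a word in a group into a mapping of a disk. Section \ref{sec4} bounds the robustness of this mapping and proves the main theorem. Section \ref{sec5} derives the consequences, and Section \ref{sec6} lists open questions.

\section{Background}\label{sec2}

We use elementary piecewise linear (PL) topology, for which we refer to \cite{Moi77,RoSa72}, and three theorems stated below.

\paragraph{Robustness.}
The input to an algorithm is a PL mapping on a compact polyhedron $\K$, given by a triangulation and the images of its vertices, all with rational coordinates. For continuous $f,g:\K\to\R^3$, we write $\|f-g\|=\max_x\|f(x)-g(x)\|_2$. An \emph{embedding} is a continuous injection.

\begin{result}{Definition}
The robustness of the self-intersections of $f$ is $\varrho(f)=\inf\|f-g\|$, where $g$ ranges over all embeddings of $\K$ in $\R^3$.
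\end{result}

The embedding need not be linear on the given triangles. By the triangle inequality, the measure is stable: $|\varrho(f)-\varrho(f')|\le\|f-f'\|$.

To place it in the setting of \cite{EMP11}, map the pairs of distinct points of $\K$ to $\R^3\times\R^3$ by $f\times f$, intersect with the diagonal, and allow the perturbations $g\times g$ at distance $\|f-g\|$. The well group at radius $r$ consists of the homology classes carried by the preimage of the diagonal under every $r$-perturbation. For $r>\varrho(f)$, one of these preimages is empty. Hence every radius with a non-zero well group is a lower bound on $\varrho(f)$.

\paragraph{Disks and tangles.}
PL disks in three-space are unknotted. That is, every PL embedding of the square $Q=[0,1]^2\times\{0\}$ extends to a PL homeomorphism of $\R^3$, and two proper PL disks in a $3$-ball with the same boundary are isotopic. Here and below, an isotopy in a manifold is ambient and fixes the boundary, unless we say otherwise. Wild disks are handled by the following result.

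\begin{result}{Approximation Theorem \cite{Bin57,Bin59}}
Every embedding of a disk in $\R^3$ is a uniform limit of PL embeddings.
\end{result}

A \emph{tangle} is a finite set of disjoint proper PL arcs in a ball. A \emph{crossing change} in a tangle, knot, or graph passes one strand through another. We describe it by an arc $\gamma$ that connects the two strands and is otherwise disjoint from the object: pull a thin finger out of the first strand along $\gamma$ and hook it around the second. By general position, homotopic knots in a $3$-manifold are related by finitely many isotopies and crossing changes. Similarly, moving some arcs of a tangle by an isotopy that ignores the others amounts to isotopies of the whole tangle and crossing changes between the two sets of arcs.

\paragraph{Groups.}
We need a group that is algorithmically complicated but survives the addition of certain generators and relations.

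\begin{result}{Word Problem Theorem \cite{Kha81}}
There is a finitely presented solvable group for which no algorithm decides whether a given word represents the identity.
\end{result}

\begin{result}{Equation Theorem \cite{GeRo62,Pes08}}
Let $G$ be a countable solvable group, and let $\omega_1,\dots,\omega_m$ be elements of the free product $G*\langle\xi_1,\dots,\xi_m\rangle$ of $G$ with a free group. If the matrix of exponent sums of the $\xi_j$ in the $\omega_i$ is non-singular, then $G$ injects into the quotient of this free product by the normal closure of the $\omega_i$.
\end{result}

Gerstenhaber and Rothaus solved such equations in unitary groups, and Pestov observed that the conclusion passes to hyperlinear groups; see \cite[Theorem 1.2]{NiTh22} for the statement for systems. Solvable groups are amenable and therefore hyperlinear \cite{Pes08}.

\section{Encoding Words}\label{sec3}

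Given a finite presentation of a group $G$ and a word $w$, we construct a PL disk $\Delta\subseteq\R^3$ and a PL mapping $f:\Delta\to\R^3$. Every step can be carried out by an algorithm with rational coordinates. Indices $j,k\in\{1,2,3\}$ are called \emph{colors} and are read modulo $3$.

\paragraph{Forests.}
Let $V$ be a finite set in the plane and $\Phi=\pi_1(\R^2\setminus V)$. A \emph{meridian} of $v\in V$ is a small counterclockwise circle around it. A \emph{triple} consists of three polygonal forests, $\Gamma_1,\Gamma_2,\Gamma_3$, each with vertex set $V$, such that any two edges meet only in common endpoints. Isolated vertices count as trees. The \emph{fences} of color $k$ are the boundaries of thin, disjoint disk neighborhoods of the trees of $\Gamma_k$. We write $N_k$ for the normal subgroup of $\Phi$ they generate. It contains the class of a large circle around $V$.

\begin{result}{Forest Lemma}
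From the presentation and the word, we can compute a triple and a vertex $v_0$ such that $\Phi/N_1N_2N_3\simeq G$, with the meridian of $v_0$ corresponding to the conjugacy class of $w$.
\end{result}

\begin{proof}
Add a generator $b_0$ and the relator $b_0w^{-1}$. Discard empty relators, and add the relator $bb^{-1}$ for every generator $b$, so that every generator occurs. Below, $o$ ranges over the occurrences of letters in the relators.

On the horizontal axis, draw one segment for each relator, with vertices $x_o$ for its letters from left to right. For each $o$, draw another segment with two vertices, $z_o$ and $z_o'$. These pairwise disjoint segments form $\Gamma_1$. Let $Y$ be the part of the plane outside their fences. All loops in $Y$ are trivial in $\Phi/N_1$. Each vertex therefore determines an element of $\Phi/N_1$, which we denote by the same symbol: travel from a base point within $Y$ to the point just above the vertex, descend, circle the vertex, and return. These elements generate $\Phi/N_1$. The defining relations are $z_oz_o'=1$ and, for each relator, that the product of its $x_o$ is $1$.

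With color $2$, join $x_o$ to $z_o'$ if the letter is a generator, and to $z_o$ if it is the inverse of a generator. With color $3$, join $z_o'$ to $z_{o'}$ whenever $o$ and $o'$ are consecutive occurrences of the same generator, regardless of sign. Draw these edges so that they reach their endpoints from above, otherwise run in $Y$, and are disjoint if they have the same color. This is possible because the edges of one color form no cycle among the segments, so those already drawn never disconnect $Y$. The fence of an edge from $v$ to $v'$ gives the relation $vv'=1$ in $\Phi/N_1$.

For $k=2,3$, connect the vertices not yet incident to color $k$ by a single tree of this color that avoids its other edges. The new fence is a consequence of the other fences of color $k$ and of a large circle, which lies in $Y$. It thus adds no relation. Altogether, the relations say that $z_o'=z_o^{-1}$, that $z_o$ depends only on the generator, that $x_o=z_o^{\pm1}$ with the sign of the letter, and that the relators hold. The quotient is therefore $G$, and we take $v_0=z_o$ for an occurrence of $b_0$.

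Edges of different colors may still cross. In general position they do so two at a time. Make each crossing a vertex, isolated in the third color. Its meridian is then a fence, and this relation undoes the new puncture. The quotient is unchanged.
\end{proof}

\paragraph{The box.}
Let $e_1,e_2,e_3$ be the standard basis, $c=(e_1+e_2+e_3)/3$, and call $y_1+y_2+y_3$ the \emph{height} of $y\in\R^3$. Let $\Omega$ be the hexagon at height $0$ with vertices $(e_j-e_k)/2$, for $j\ne k$. The \emph{box} $B$ consists of the points
$$
\langle q,s\rangle \;=\; sc+(1-0.99|s|)\,q, \qquad q\in\Omega,\ -1\le s\le 1 .
$$
It is a convex polytope with the origin in its interior. The point $\langle q,s\rangle$ has height $s$, and we call $q$ its \emph{projection}. Each half of $B$ is a projective image of a prism, so tangles in $B$ have polygonal diagrams in $\Omega$, as usual. The \emph{ceiling} and the \emph{floor} are the facets at heights $1$ and $-1$. All coordinates exceed $0.3$ on the ceiling and are less than $-0.3$ on the floor.

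Write $U(y)$ for the open ball of radius $0.83$ around $y$, and set $q_{jk}=(e_j-e_k)/4$ for $j\neq k$. Since $\sqrt{1/2}$, $\sqrt{2/3}+0.01\sqrt{1/2}$, and $\sqrt{10}/4$ are all less than $0.83$, we have
\begin{equation}\label{eq:balls}
B\subseteq U(0),\quad \text{ceiling}\subseteq U(e_k),\quad \text{floor}\subseteq U(-e_k),\quad q_{jk}\in U(e_j)\cap U(-e_k).
\end{equation}
By convexity of the norm, we also have
\begin{equation}\label{eq:convex}
U(0)\cap U(y)\subseteq U(\tau y)\qquad\text{for } 0\le\tau\le1 .
\end{equation}

\paragraph{The table.}
Place the triple in the interior of a convex polygon $\Omega'\subseteq\interior\Omega$. Surround the vertices by small disjoint convex polygons $\Omega_v$, each meeting the edges only in straight end pieces at $v$. The \emph{table} is the $3$-ball
$$
W\;=\;\langle\Omega',[-\tfrac12,1]\rangle\;\cup\;\bigcup_{v\in V}\langle\Omega_v,[-1,-\tfrac12]\rangle .
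$$
It has a thick top that reaches the ceiling, and one leg for each vertex, which stands on the \emph{foot} $F_v=\langle\Omega_v,-1\rangle$. Let $M$ be the closure of $B\setminus W$. The underside of the top is a copy of $\Omega'$ with the $\Omega_v$ removed, and $M$ deformation retracts to it. We thus identify $\pi_1(M)$ with $\Phi$.

An edge from $v$ to $v'$ gives an \emph{arch} on the surface $W\cap M$. It starts on the floor, climbs the leg of $v$, follows the edge on the underside, and descends the leg of $v'$. The arches are pairwise disjoint. We write $C_k$ for the union of those of color $k$.

\paragraph{The sleeve.}
Let $\mu$ be an oriented polygon on the floor that surrounds the foot of $v_0$ closely, without touching it. It represents the meridian of $v_0$. Choose a disk $J$ in the interior of the ceiling, disjoint from $W$, and three disjoint oriented segments $I_1,I_2,I_3$ in its interior.

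A \emph{sleeve} is a PL annulus in $B\setminus W$ that meets $\partial B$ in $\mu\cup I_1\cup I_2\cup I_3$ and has the following boundary. One component is $\mu$. The other, oriented parallel to $\mu$, is a concatenation $a_1I_1a_2I_2a_3I_3$, in which $a_k$ is a proper arc from $I_{k-1}$ to $I_k$. Any two sleeves are related by a PL homeomorphism that fixes their common part in $\partial B$ and matches the arcs $a_k$. We fix one sleeve, $A$, by erecting a low wall on $\mu$ and connecting its upper edge to the $I_k$ with three narrow bands.

\paragraph{The disk.}
We extend the two surfaces radially beyond the box. For a large integer $L$, let
\begin{align*}
E&=(W\cap M)\;\cup\;\{tp \mid p\in W\cap M\cap\partial B,\ 1\le t\le L\}\;\cup\;\bigcup_{v\in V}L F_v,\\
D&=A\;\cup\;\{tp\mid p\in A\cap\partial B,\ 1\le t\le 2L\}.
\end{align*}
We call the scaled foot $LF_v$ the \emph{sole} of $v$. The surface $E$ is a disk whose boundary lies at height $L$. The surface $D$ is an annulus disjoint from $E$. One of its boundary circles is $2L\mu$, and we call the other its \emph{rim}.

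Let $p_v=\langle v,-1\rangle$. We choose $L\ge100$ so that, for each $v$,
\begin{equation}\label{eq:far}
\{tp_v\mid t\ge L/2\}\ \text{ has distance greater than $5$ from }\ (E\cup D)\setminus\interior (LF_v).
\end{equation}
Such an $L$ can be computed. Indeed, the set on the right lies in the union of $B$ and a closed polyhedral cone that misses $p_v$ and does not depend on $L$.

Finally, we cap $2L\mu$ with the flat disk it bounds, and we connect $\partial E$ to $2LI_1$ with a band that runs above height $L$ and otherwise avoids $D$. The result is the disk $\Delta$. Its part in the box is $\Delta_B=(W\cap M)\cup A$.

\paragraph{The mapping.}
The \emph{marked arcs} are the $a_k$, with \emph{label} $e_k$, and the arches of color $k$, with label $-e_k$. Choose pairwise disjoint narrow strips along them in $\Delta_B$. The strip of $a_k$ is one-sided and meets $\partial B$ in its two ends, on the ceiling. The strip of an arch meets $\partial B$ in its two ends, on the floor. On each strip, let $f$ be the label multiplied by a PL function with values in $[0,1]$ that is $1$ on the arc and $0$ where the strip meets the rest of $\Delta_B$. On that rest, set $f=0$. In words, $f$ collapses $\Delta_B$ to the origin and then pulls $a_k$ and $C_k$ apart along the $k$-th coordinate axis.

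For $p\in\Delta\cap\partial B$, the displacement $d(p)=f(p)-p$ lies in $U(0)$, by \eqref{eq:balls} and \eqref{eq:convex}. Extend $d$ as a constant along each radial segment of $\Delta$ that prolongs a marked arc. Then extend it to a PL mapping from the entire part of $\Delta$ outside the box to the convex set $U(0)$, and define $f(x)=x+d(x)$ there. Note that $f$ moves every point of $\Delta$ by less than $2$.

Let $\hat a_k$ be the radially prolonged arc $a_k$ followed by $2LI_k$, so that the rim is $\hat a_1\hat a_2\hat a_3$. Let $\hat C_k$ be the union of all soles and the radially prolonged arches of color $k$. On a prolongation, we have $f(tp)=f(p)+(t-1)p$. The $k$-th coordinate of $f$ therefore satisfies
\begin{equation}\label{eq:sep}
f_k\ge 1\ \text{ on }\hat a_k,\qquad f_k\le-1\ \text{ on }\hat C_k .
\end{equation}

\paragraph{Example.}
The construction applies to any triple. Take two vertices joined by three edges, one of each color. The group is $\mathbb Z$, generated by the meridian, and the rim winds once around three parallel arches. A perturbation of size less than $1$ keeps $\hat a_k$ and $\hat C_k$ on opposite sides of a plane, so none of the three parts of the rim can do the winding. Now delete the edge of color $1$. The group becomes trivial, and $a_1$ is free to go around the leg. The next section makes both observations precise, for arbitrary words.

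\section{Proving Undecidability}\label{sec4}

We show that $\varrho(f)\ge1$ if $w\ne1$ and that $\varrho(f)<0.83$ if $w=1$. The first bound assumes that $G$ is solvable.

\paragraph{Lower bound.}
A perturbation may knot the table in an arbitrary way. The Equation Theorem guarantees that this does not help.

\begin{result}{Obstruction Lemma}
Suppose $G$ is solvable and there is an embedding $g:\Delta\to\R^3$ with $|g_k(x)-f_k(x)|<1$ for all $x$ and $k$. Then $w=1$ in $G$.
\end{result}

\begin{proof}
By compactness and the Approximation Theorem, we may assume $g$ is PL. It moves every point of $\Delta$ by less than $2+\sqrt3<4$, and it changes heights by less than $7$.

\emph{Step 1: attaching rays.} Move each $p_v$ slightly within the floor, preserving \eqref{eq:far}, so that its half-line is transverse to $g(E)$. The half-line crosses the sole of $v$ once. During the straight-line homotopy from the inclusion to $g$, the boundary of this sole misses the half-line, and the sole misses its endpoint. Hence the half-line meets $g(LF_v)$. By \eqref{eq:far}, it meets no other part of $g(E\cup D)$. Let $\zeta_v$ be the last intersection point and $\ell_v$ the closed ray from there to infinity. The rays are pairwise disjoint, and all coordinates are negative on them.

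We claim that all rays leave the disk $g(E)$ on the same side. Close up $g(E)$ with a cone over its boundary that lies above height $L/2$. This gives a cycle modulo $2$, and each point off the cycle has even or odd winding number. The part of $E$ at height at most $1$ is connected, and its image lies below height $L/2$. Along this image, the two sides of $g(E)$ have opposite parities, so the same side is even throughout. The rays escape to infinity and thus leave on the even side.

Thicken $g(E)$ slightly toward the other side. We get a PL $3$-ball $\Lambda$ that contains $g(E)$ in its boundary, misses $g(D)$, meets the rays only in the $\zeta_v$, and lies between heights $-L-9$ and $L+9$. Set
$$
X=\R^3\setminus\Big(\interior\Lambda\cup\bigcup_v\ell_v\Big),\qquad P=\partial X=\partial\Lambda\setminus\{\zeta_v\mid v\in V\}.
$$
Flattening the legs identifies the sphere $\partial\Lambda$ with $\R^2\cup\{\infty\}$, so that $\zeta_v$ becomes $v$ and $g(\hat C_k)$ becomes $\Gamma_k$ with its vertices fattened to disks. We may thus regard the fences as curves in $P$, and $\pi_1(P)$ modulo all fences is $G$. Let $\bar N_k$ be the normal subgroup of $\pi_1(X)$ generated by the fences of color $k$, and set $\bar G=\pi_1(X)/\bar N_1\bar N_2\bar N_3$.

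\emph{Step 2: $G$ injects into $\bar G$.} The complement of the rays is star-shaped with respect to the origin, and $\Lambda$ without the $\zeta_v$ is contractible. By excision, the integral homology of the pair $(X,P)$ vanishes. In particular, $X$ is connected.

Removing thin open tubes around the rays and the outside of a large cube gives a homotopy equivalent compact pair, in which the surface is a proper part of the boundary of the $3$-manifold. Starting from the remaining boundary, we collapse all tetrahedra. We then contract a forest of edges so that all vertices lie in the surface. Thus $X$ is obtained from $P$, up to homotopy, by attaching finitely many loops $\xi_j$ and $2$-cells $\omega_i$. The matrix of exponent sums is the boundary map of the relative cellular chain complex, so it is square and invertible. The group $\bar G$ is obtained from $G$ by adding the same generators and relations. By the Equation Theorem, $G\to\bar G$ is injective.

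\emph{Step 3: $w$ is trivial in $\bar G$.} Let $Z_k=g(\hat C_k)\cup\bigcup_v\ell_v$. Its complement is the union of $X\setminus Z_k$ and $\Lambda\setminus Z_k$. These two manifolds have lost only boundary points, so the first has fundamental group $\pi_1(X)$ and the second is simply connected. They meet in the connected surface $\partial\Lambda\setminus Z_k$, whose fundamental group is normally generated by the fences of color $k$. By van Kampen's theorem,
$$
\pi_1(\R^3\setminus Z_k)\;=\;\pi_1(X)/\bar N_k .
$$
By \eqref{eq:sep}, the half-space $y_k>0$ is disjoint from $Z_k$. Every loop in $X$ that lies in this half-space therefore belongs to $\bar N_k$.

Again by \eqref{eq:sep}, this half-space contains $g(\hat a_k)$. The endpoints of the three arcs $g(\hat a_k)$ have positive coordinates and height greater than $3L/2$. These conditions define a convex subset of $X$, in which we choose the base point. The image of the rim is then a product of three loops, the $k$-th of which lies in $y_k>0$. It is thus trivial in $\bar G$.

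On the other hand, the annulus $g(D)\subseteq X$ is a homotopy from the image of the rim to $g(2L\mu)$. The straight-line homotopy from there to $2L\mu$ stays below $\Lambda$ and misses the rays, by \eqref{eq:far}. The circle $2L\mu$ surrounds only the ray of $v_0$. We shrink it and slide it along this ray to a meridian of $v_0$ in $P$. Hence $w$ is trivial in $\bar G$, and by Step 2 it is trivial in $G$.
\end{proof}

\paragraph{Splitting one color.}
We turn to the upper bound. An arc in $B\setminus C_k$ with endpoints in $J$ is \emph{split from} $C_k$ if $\partial\Omega$ bounds a proper PL disk in $B$ that misses both. A short arc near $J$ is split from $C_k$ by $\Omega$ itself. The property is preserved by isotopies of the arc in $B\setminus C_k$, also if its endpoints move within $J$. Using $J$ as the base point, an oriented arc in $M$ with endpoints in $J$ represents an element of $\pi_1(M)=\Phi$.

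\begin{result}{Relator Lemma}
Every element of $N_k$ is represented by a proper arc in $B\setminus W$ that is split from $C_k$.
\end{result}

\begin{proof}
Write the element as a product of conjugates of fences of color $k$ and their inverses. For each factor, draw a separate parallel copy of its fence on the underside of the table. These curves are pairwise disjoint and miss $C_k$. Since $W$ is a ball, they bound pairwise disjoint proper disks in $W$.

Connect a short arc near $J$ to the curves, in order, with disjoint narrow bands through the interior of $M$ that follow the conjugating paths. Add a half twist where the sign of the factor requires it. The band sum of the arc with the curves lies in $M$ and represents the given element. Each band forms an embedded disk together with its disk in $W$. These disks are disjoint from each other and from $C_k$, and sliding across them takes the band sum back to the short arc. Hence the band sum is split from $C_k$. A small push moves it off $W$.
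\end{proof}

\paragraph{Assembling the sleeve.}
If $w=1$, then three arcs from the Relator Lemma form a loop homotopic to $\mu$. To make them bound an embedded annulus, we use only crossing changes that none of the three arcs notices by itself.

\begin{result}{Sleeve Lemma}
If $w=1$ in $G$, then there is a sleeve in which $a_k$ is split from $C_k$, for $k=1,2,3$.
\end{result}

\begin{proof}
A \emph{wheel} is an embedded graph in $B\setminus W$ made of an oriented knot $\alpha=\alpha_1\alpha_2\alpha_3$ and three disjoint \emph{spokes}. The spoke $\sigma_k$ runs from the common endpoint of $\alpha_k$ and $\alpha_{k+1}$ to the midpoint of $I_k$, and the three midpoints are the only points of the wheel on $\partial B$. The $k$-th \emph{side} is the arc $\sigma_{k-1}^{-1}\alpha_k\sigma_k$. The wheel is \emph{good} if its $k$-th side is split from $C_k$ for each $k$.

Isotopies of $M$ preserve goodness. So does a crossing change in $M$ between two edges that lie on no common side, because it changes each side only by an isotopy. This applies to $\alpha_j$ and $\alpha_k$ with $j\ne k$, and to $\sigma_k$ and $\alpha_{k+2}$.

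Since $w=1$, the loop $\mu$ is freely homotopic to a product $n_1n_2n_3$ with $n_k\in N_k$. Represent $n_k$ by an arc as in the Relator Lemma, running from the midpoint of $I_{k-1}$ to that of $I_k$. In general position, the three arcs meet only at their endpoints. Merging short end pieces into spokes gives a good wheel whose knot is homotopic to $\mu$.

Next we show that if a knot $\alpha$ belongs to a good wheel, then so does every knot obtained from it by a crossing change in $M$. Let $\gamma$ be the arc that describes the change. Keeping $\gamma$ in place, slide the spokes along $\alpha$ until the endpoints of $\gamma$ lie in the interiors of two different $\alpha_k$. This is an isotopy of the wheel that maps $\alpha$ to itself. Perturb the spokes off $\gamma$. The crossing change is now one that preserves goodness.

It follows that every knot homotopic to $\mu$ in $M$ belongs to a good wheel. We apply this to the upper edge, $\alpha$, of a low wall on $\mu$. In general position, the spokes cross the wall in finitely many interior points. To remove a crossing with $\sigma_k$, push the spoke along a path in the wall that avoids the other crossings, and off the wall through $\alpha_{k+2}$. This is again a crossing change that preserves goodness.

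Once the spokes meet the wall only at their endpoints, widen each $\sigma_k$ to a band that ends in $I_k$, with a half twist if the orientation of $I_k$ requires it. The wall and the bands form a sleeve. Its arc $a_k$ is isotopic to the $k$-th side across the bands, so it is split from $C_k$.
\end{proof}

\paragraph{Splitting all colors at once.}
The three splitting disks may intersect each other in complicated ways. The next lemma shows that the three splittings can nevertheless be seen in one diagram. We consider tangles $\Theta=\Theta_1\cup\Theta_2\cup\Theta_3$ in $B$ with $\Theta_k=a_k\cup C_k$ and with the same endpoints as the marked arcs. These endpoints have pairwise distinct projections. We keep the names of the arcs as they move, and we ignore the table. A tangle with a generic diagram is \emph{layered} if, for each $k$, the arc $a_k$ is the upper strand at every crossing with $C_k$.

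\begin{result}{Layering Lemma}
If $a_k$ is split from $C_k$ for each $k$, then $\Theta$ is isotopic in $B$ to a layered tangle.
\end{result}

\begin{proof}
Each splitting disk is isotopic to $\Omega$. We can therefore move each $\Theta_k$ separately until $a_k$ lies above height $0$ and $C_k$ lies below. In general position, the union is a layered tangle, and it is related to $\Theta$ by isotopies and crossing changes between different colors. It thus suffices to show that one such crossing change turns a layered tangle into a tangle isotopic to a layered one.

Let the change be described by an arc $\gamma$ from color $j$ to color $k\ne j$, in general position in the diagram. Call a crossing \emph{bad} if one of its strands belongs to $\gamma$ and the other belongs to $\Theta_j\cup\gamma$. We remove the bad crossings one at a time.

Consider the last passage of $\gamma$ through a bad crossing. Let $\gamma'$ be the rest of $\gamma$ after this passage, and let $\beta$ be the other strand at the crossing. In the diagram, $\gamma'$ is a simple arc that crosses only strands of the two colors different from $j$. Suppose $\beta$ is the lower strand; the other case is symmetric. Raise $\beta$ until it is just beneath $\gamma$. Then slide a narrow loop of $\beta$ along $\gamma'$, staying just beneath it, and past its endpoint, beneath the strand of color $k$.

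This is an isotopy of the union of the tangle and $\gamma$. In the new diagram, $\beta$ makes a detour around $\gamma'$ and the bad crossing is gone. Every new crossing is between $\beta$ and a strand of a color different from $j$. Hence none of them is bad, none is between two arcs of the same color, and the tangle is still layered.

When no bad crossing remains, pull the finger of color $j$ along $\gamma$ and hook it. The finger crosses only itself and strands of other colors, so the resulting tangle is layered.
\end{proof}

\paragraph{Upper bound.}
It remains to convert the diagram into distances.

\begin{result}{Repair Lemma}
If $w=1$ in $G$, then there is a PL embedding $g:\Delta\to\R^3$ with $\|f-g\|<0.83$.
\end{result}

\begin{proof}
Replace $A$ by the sleeve from the Sleeve Lemma. This defines a PL embedding $\iota:\Delta_B\to B$ that fixes $W\cap M$ and $\Delta_B\cap\partial B$. By the Layering Lemma, the images of the marked arcs can be moved to a layered tangle.

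Call a crossing \emph{reversed, of type $(j,k)$}, if $C_k$ passes over $a_j$ there. In a layered tangle, this requires $j\ne k$. By \eqref{eq:balls} and convexity, the segment $\langle q_{jk},[0,1]\rangle$ lies in $U(e_j)$ and the segment $\langle q_{jk},[-1,0]\rangle$ lies in $U(-e_k)$. Since the balls are open, there is a small $\delta>0$ such that, for all $j\neq k$,
\begin{itemize}
\item $U(e_j)$ contains all points of $B$ above height $1-\delta$, and all points above height $-\delta$ whose projections are within $\delta$ of $q_{jk}$;
\item $U(-e_k)$ contains all points of $B$ below height $-1+\delta$, and all points below height $\delta$ whose projections are within $\delta$ of $q_{jk}$.
\end{itemize}

By an isotopy of $\Omega$ that fixes the projections of the endpoints, move each reversed crossing of type $(j,k)$ to within $\delta/2$ of $q_{jk}$. Now choose new heights for the diagram, respecting all its crossings. Keep the $a_j$ above $1-\delta$ and the $C_k$ below $-1+\delta$, except very near the reversed crossings. There, $a_j$ dips to height $-\delta/2$ and $C_k$ rises to height $\delta/2$. Neither step changes the isotopy class of the tangle. We thus get a PL homeomorphism $h$ of $B$, fixed on $\partial B$, such that $h\circ\iota$ maps each marked arc into $U(y)$, where $y$ is its label.

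The preimage of $U(y)$ under $h\circ\iota$ is open. It contains the arc and, by \eqref{eq:balls}, the two ends of its strip. Hence there is a PL homeomorphism $\nu$ of $\Delta_B$, fixed on $\Delta_B\cap\partial B$, that narrows each strip into this preimage. Set $g=h\circ\iota\circ\nu$ on $\Delta_B$ and $g(x)=x$ outside the box. This is a PL embedding of $\Delta$.

For $x$ in a strip with label $y$, we have $g(x)\in U(0)\cap U(y)\subseteq U(f(x))$, by \eqref{eq:convex}. At the other points of $\Delta_B$, we have $f(x)=0$ and $g(x)\in B\subseteq U(0)$. Outside the box, $f(x)-g(x)=d(x)\in U(0)$. The claimed inequality follows.
\end{proof}

\paragraph{Main result.}
We combine the two bounds and pass from the disk to an arbitrary domain.

\begin{result}{Undecidability Theorem for Self-Intersections}
Let $\K\subseteq\R^3$ be any fixed compact polyhedron of dimension two or three. There is no algorithm that, given a PL mapping $f:\K\to\R^3$ for which either $\varrho(f)<5$ or $\varrho(f)>6$, decides which of the two holds.
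\end{result}

\begin{proof}
After an affine change of coordinates, $\K$ contains the square $Q$. Let $\kappa:\R^3\to Q$ map each point to the nearest point of $Q$. This mapping is PL and acts on each coordinate separately by a non-decreasing function. Hence $\kappa_\varepsilon=(1-\varepsilon)\kappa+\varepsilon\,\mathrm{id}$ is injective for $0<\varepsilon<1$.

Let $G$ be the group in the Word Problem Theorem. Given a word $w$, compute $f:\Delta\to\R^3$ as in Section \ref{sec3}. Find a rational PL homeomorphism $\phi:Q\to\Delta$, for example by enumeration, and define
$$
f_w\;=\;6.01\cdot f\circ\phi\circ\kappa\;:\;\K\to\R^3 .
$$
Every embedding of $\K$ restricts to an embedding of $Q$. If $w\ne1$, the Obstruction Lemma therefore gives $\varrho(f_w)\ge6.01$.

If $w=1$, take $g$ from the Repair Lemma and extend $g\circ\phi$ to a PL homeomorphism $\psi$ of $\R^3$. The embeddings $\psi\circ\kappa_\varepsilon$ converge to $g\circ\phi\circ\kappa$ uniformly on $\K$ as $\varepsilon\to0$. Hence $\varrho(f_w)<6.01\cdot0.83<4.99$. An algorithm as in the statement would thus solve the word problem of $G$.
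\end{proof}

The upper bound is attained by PL embeddings in the Euclidean norm, while the lower bound holds for all embeddings in the maximum norm. The theorem therefore remains true if we allow only PL embeddings, and it holds for every $\ell_p$-norm on $\R^3$ with $2\le p\le\infty$.

\section{Applications}\label{sec5}

We return to the detection and the removal of self-intersections. Throughout, $\K$ and the mappings $f_w$ are as in the Undecidability Theorem.

\paragraph{Detection.}
A test for robust self-intersections may be allowed to run forever when it finds nothing. Even so, it cannot be complete.

\begin{result}{Detection Corollary}
If an algorithm accepts no PL mapping $f:\K\to\R^3$ with $\varrho(f)<5$, then there is one with $\varrho(f)>6$ that it does not accept either.
\end{result}

\begin{proof}
Otherwise, it accepts $f_w$ exactly if $w\ne1$. Running it in parallel with an enumeration of the consequences of the relators solves the word problem.
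\end{proof}

In particular, every computable lower bound on $\varrho$ is too small by a factor of more than $6/5$ on some polyhedral sphere. This includes any bound that an algorithm extracts from well groups, from deleted products, or from configuration spaces of more points.

\paragraph{Mesh repair.}
Removing self-intersections may require subdividing the mesh. Non-recursive growth of subdivisions is known for embedding problems in higher dimensions \cite{FrKr14}. With a tolerance, it occurs for the disk in $\R^3$.

\begin{result}{Mesh Size Corollary}
For every computable function $T$, there is a PL mapping $f:\K\to\R^3$, described by $n$ bits, such that $\varrho(f)<5$ but every PL embedding within distance $6$ of $f$ needs more than $T(n)$ simplices.
\end{result}

\begin{proof}
Consider the statement that some triangulation of $\K$ with at most $T(n)$ simplices carries a simplexwise linear embedding within distance $6$ of $f$. It is a first-order sentence over the reals and is therefore decidable \cite{Tar51}. It is false for $f_w$ if $w\ne1$. If the corollary failed, it would be true whenever $w=1$, and we could solve the word problem.
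\end{proof}

\paragraph{Generic meshes and patches.}
The mappings $f_w$ collapse large parts of the domain, but the difficulty does not depend on this degeneracy.

\begin{result}{Patch Corollary}
The Undecidability Theorem remains true for PL mappings whose vertex images are in general position. For $\K=Q$, it also holds for single B\'ezier patches with rational control points.
\end{result}

\begin{proof}
We have $\varrho(f_w)<4.99$ or $\varrho(f_w)\ge6.01$. By stability, we may replace $f_w$ by any mapping at distance less than $0.01$. For the first claim, perturb the images of the vertices. For the second, compute a Lipschitz constant $\lambda$ of $f_w$. The tensor product Bernstein polynomial of degree $m$ has rational control points and is within distance $\lambda/\sqrt m$ of $f_w$, so a computable degree suffices.
\end{proof}

\section{Discussion}\label{sec6}

The robustness of self-intersections in $\R^3$ is stable but not computable, for every polyhedral domain in $\R^3$ of dimension at least two. The theorem concerns worst-case inputs and a positive tolerance. It does not address the test for $\varrho(f)=0$, and we have made no effort to optimize the ratio $6/5$. Several questions remain.
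\begin{itemize}
\item Can $\varrho$ be approximated within some larger constant factor? Our disks cannot rule this out, since the mapping in Section \ref{sec3} is always within distance $2$ of an embedding.
\item The well diagram of $f\times f$ bounds $\varrho(f)$ from below. By the Detection Corollary, this bound cannot be both computable and sharp. Does it have either property?
\item Is $\varrho(f)$ computable when the self-intersections are geometrically simple, for example if every ball of radius comparable to the tolerance meets only a few nearly flat sheets?
\end{itemize}

\end{document}
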